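\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hi}{H_{(\infty)}}

\title{$\ell^\infty$-cohomology and relative hyperbolicity\\ beyond finite presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a countable group, finitely generated relative to a finite collection of subgroups, is hyperbolic relative to them if and only if the second real $\ell^\infty$-cohomology of the pair vanishes. Previous characterizations of this kind assume finite presentability, or a homological version of it. We also prove the analogous result for arbitrary geodesic spaces, and we remove finite presentability from the characterizations of hyperbolicity by bounded cohomology and by $\ell^1$-homology. Finally, we show that neither countability nor finite generation can be dropped. In particular, we exhibit a non-abelian, torsion-free, locally nilpotent group whose second real $\ell^\infty$-cohomology vanishes.
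\end{abstract}

\section{Introduction}

Gersten's $\ell^\infty$-cohomology \cite{Ger92} measures the failure of bounded cocycles on the universal cover of a classifying space to have bounded primitives. For an arbitrary group $G$ and a normed real vector space $V$, it can be defined as
\[ \Hi^\bullet(G;V)=H^\bullet(G;\ell^\infty(G,V)), \]
where $G$ acts on bounded $V$-valued functions by left translations; see \cite[Section 2]{Mil}. Gersten \cite{Ger96} showed that a finitely presented group is hyperbolic exactly when $\Hi^2(G;\ell^\infty(\N,\R))=0$. Mineyev \cite{Min00} proved that hyperbolic groups have trivial $\ell^\infty$-cohomology in all degrees $k\ge2$, with any coefficients.

Now let $(G,\cH)$ be a group pair, that is, a group with an indexed collection of subgroups. Using the relative cohomology of Bieri and Eckmann \cite{BE}, one sets $\Hi^\bullet(G,\cH;V)=H^\bullet(G,\cH;\ell^\infty(G,V))$. Completing work of Gautero and Heusener \cite{GH}, and building on a theorem of Franceschini \cite{Fra}, Milizia obtained the following result.

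\begin{theorem}[{\cite[Theorem 1.3]{Mil}}]\label{thm:milizia}
Suppose that $G$ is finitely generated and that $(G,\cH)$ has a finite relative presentation. If the pair is relatively hyperbolic, then $\Hi^k(G,\cH;V)=0$ for all $k\ge2$ and all normed spaces $V$. Conversely, the pair is relatively hyperbolic if $\Hi^2(G,\cH;V)=0$ for all $V$.
\end{theorem}

Later work has weakened the finiteness assumptions in results of this type, without eliminating them. Petrosyan and Vankov \cite{PV} extended Gersten's theorem to groups of type $FP_2(\mathbb{Q})$. Milizia, Petrosyan, Sisto and Vankov \cite{MPSV} extended it to geodesic spaces with a \emph{finite homological isoperimetric function}; this requires, in particular, that all loops can be filled at one fixed scale. Our main result, proved in Section \ref{sec:relative}, needs no assumption of this kind. Relative hyperbolicity is meant in the sense of Osin \cite{Osi}, which makes sense for groups of any cardinality.

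\begin{theorem}\label{thm:main}
Let $(G,\cH)$ be a group pair with $\cH$ finite. Suppose that it has a relative presentation with finitely many generators and countably many relators. Then the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(G,\cH)$ is relatively hyperbolic;
\item $\Hi^2(G,\cH;\R)=0$;
\item $\Hi^2(G,\cH;\R)$ has dimension less than $2^{\aleph_0}$;
\item $\Hi^k(G,\cH;V)=0$ for all $k\ge2$ and all normed spaces $V$.
\end{enumerate}
\end{theorem}

The hypothesis on the presentation holds whenever $G$ is countable and finitely generated relative to $\cH$. It also holds for every relatively hyperbolic pair. In the setting of Theorem \ref{thm:milizia}, the reduction to real coefficients already follows from \cite{Mil} and the open mapping theorem. The substance of Theorem \ref{thm:main} is that finite presentability is now a conclusion. For finitely generated groups, even the finiteness of $\cH$ is a conclusion.

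\begin{corollary}\label{cor:fg}
Let $G$ be a finitely generated group and let $\cH$ be any collection of infinite subgroups. Then $(G,\cH)$ is relatively hyperbolic if and only if $\Hi^2(G,\cH;\R)=0$. In particular, $G$ is hyperbolic if and only if $\Hi^2(G;\R)=0$.
\end{corollary}

The geometric part of the argument works for any graph. In Section \ref{sec:graphs} we use it to remove the isoperimetric hypothesis from \cite[Theorem 1.1]{MPSV}. The cohomology in the next statement is the one used in that paper, and is due to Elek \cite{Ele}. It is invariant under quasi-isometries, so the statement extends to all geodesic spaces.

\begin{theorem}\label{thm:graphs}
For a connected graph $K$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $K$ is hyperbolic;
\item $\Hi^2(K;\R)=0$;
\item $\Hi^2(K;\R)$ has dimension less than $2^{\aleph_0}$;
\item the cup product $\Hi^1(K;\R)\times\Hi^1(K;\R)\to\Hi^2(K;\R)$ is zero.
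\end{enumerate}
\end{theorem}

Two other homological characterizations can be improved in the same way. For finitely presented groups and pairs, Mineyev \cite{Min02} and Franceschini \cite{Fra} characterized (relative) hyperbolicity by the surjectivity of the comparison map from bounded to ordinary cohomology. Allcock and Gersten \cite{AG} proved that a finitely presented group is hyperbolic if and only if its first $\ell^1$-homology and its reduced second $\ell^1$-homology both vanish. They dispensed with the second condition for one-relator groups. In Section \ref{sec:applications} we prove the following.

\begin{corollary}\label{cor:other}
Let $G$ be a finitely generated group.
\begin{enumerate}[label=(\arabic*)]
\item For a finite collection $\cH$, the pair $(G,\cH)$ is relatively hyperbolic if and only if $H^2_b(G,\cH;M)\to H^2(G,\cH;M)$ is surjective for every dual normed $\R[G]$-module $M$.
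\item The group $G$ is hyperbolic if and only if $H_1(G;\ell^1(G))=0$.
\end{enumerate}
\end{corollary}

One would like to remove the hypothesis on the presentation from Theorem \ref{thm:main} altogether. A free group of infinite rank shows that some condition on the generators is needed. Still, one could hope that a group with $\Hi^2(G;\R)=0$ is always assembled from hyperbolic groups, and that the number of relators is irrelevant. Both hopes are false, as we show in Sections \ref{sec:relators} and \ref{sec:generators}.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item There is a pair $(G,\{B\})$, with a relative presentation having one generator and $\aleph_1$ relators, which is not relatively hyperbolic and satisfies $\Hi^2(G,\{B\};V)=0$ for every normed space $V$.
\item There is a countable, torsion-free, locally nilpotent group $G$ which contains $\Z^n$ for every $n$ and satisfies $\Hi^2(G;\R)=0$.
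\end{enumerate}
\end{theorem}

Earlier proofs that vanishing implies hyperbolicity produce cocycles by applying the Hahn--Banach theorem to a filling norm. Such cocycles are controlled on a fixed finite set of relators, and there is no reason for them to be bounded on the orbits of the other ones. We use instead two explicit families of cocycles that are controlled at all scales at once. The first consists of discrete versions of $df\wedge du$, for Lipschitz functions $f$ and $u$, and detects non-hyperbolicity. The idea of testing loops against $f\,du$ comes from Wenger \cite{Wen}, who used it to characterize metric trees and to obtain criteria for hyperbolicity. The second family comes from length functions on the peripheral subgroups, and detects the failure of fineness.

\section{$\ell^\infty$-cohomology and the coned-off graph}\label{sec:coned}

Unless otherwise stated, chains and cochains are cellular and real-valued. Paths in a graph $K$ are edge paths, and $|\gamma|$ is the length of $\gamma$. We regard paths as $1$-chains, and we write $Z_1(K)$ for the space of finitely supported $1$-cycles. Any $z\in Z_1(K)$ is a positive combination $\sum c_j\gamma_j$ of closed paths with $\sum c_j|\gamma_j|=\|z\|_1$. The Hahn--Banach theorem therefore gives the following fact.

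\begin{lemma}\label{lem:HB}
A linear functional $h$ on $Z_1(K)$ is the restriction of a bounded $1$-cochain if and only if there is $C$ such that $|h(\gamma)|\le C|\gamma|$ for every closed path $\gamma$.
\end{lemma}

Let $(G,\cH)$ be a group pair, with $\cH=\{H_i\}_{i\in I}$. A \emph{relative presentation} with generators $S$ and relators $R$ describes $G$ as the quotient of $F_S*(*_{i}H_i)$ by the normal closure of $R$. We write relators as words in the alphabet $S^{\pm1}\sqcup\bigsqcup_iH_i$. A word is \emph{null} if it represents the identity. The pair is \emph{relatively hyperbolic} if it has a relative presentation, with $S$ and $R$ finite, in which every null word of length $\ell$ is equal in the free product to a product of $O(\ell)$ conjugates of elements of $R^{\pm1}$.

Given any relative presentation, the \emph{coned-off graph} $K$ has vertex set $G\sqcup\bigsqcup_i G/H_i$. For $g\in G$, $s\in S$ and $i\in I$, it has an edge from $g$ to $gs$ and an edge from $g$ to $gH_i$. The graph is connected, and $G$ acts freely on its edges, with finitely many orbits if $S$ and $I$ are finite. We use the following criterion. It is the characterization of relative hyperbolicity by hyperbolically embedded subgroups, with each $H_i$-edge of the relative Cayley graph replaced by two edges of $K$.

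\begin{proposition}[{\cite[Proposition 4.28]{DGO}}]\label{prop:DGO}
Suppose that $S$ and $I$ are finite. Let $A_{i,n}$ be the set of $h\in H_i$ that are joined to $1$ by a path in $K$ of length at most $n$ avoiding the vertex $H_i$. Then $(G,\cH)$ is relatively hyperbolic if and only if $K$ is hyperbolic and all the sets $A_{i,n}$ are finite.
\end{proposition}

A word read from a vertex in $G$ traces a path in $K$: a letter $q\in H_i$ read from $x$ leads to $xq$ through $xH_i$. Words that are equal in the free product give the same $1$-chain. Let $z_r$ be the closed path traced by $r\in R$ from $1$. Every closed path is traced by a null word, so the translates $gz_r$ span $Z_1(K)$.

Let $\cA$ be the space of linear functionals on $Z_1(K)$ that are bounded on each $G$-orbit. To check that a functional lies in $\cA$, it suffices to consider the orbits of the $z_r$. Let $\cB\subseteq\cA$ consist of the restrictions of those $1$-cochains that are bounded on each $G$-orbit of edges.

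\begin{lemma}\label{lem:AB}
For any relative presentation, $\Hi^2(G,\cH;\R)\cong\cA/\cB$.
\end{lemma}

\begin{proof}
Let $Y$ be a disjoint union of cellular $K(H_i,1)$ spaces. Add to it a vertex, a loop at this vertex for each $s\in S$, an arc from it to each component of $Y$, and a $2$-cell for each relator. Attaching higher cells, we obtain a $K(G,1)$ space $X\supseteq Y$. Let $\widetilde Y$ be the preimage of $Y$ in the universal cover $\widetilde X$. By \cite[Section 6]{Mil}, $\Hi^\bullet(G,\cH;\R)$ is computed by the cochains on $\widetilde X$ that vanish on $\widetilde Y$ and are bounded on each orbit of cells.

The components of $\widetilde Y$ are contractible. Collapsing each of them to a point gives a contractible complex $\widehat X$ with $1$-skeleton $K$. In positive degrees, the cochains of $(\widetilde X,\widetilde Y)$ are those of $\widehat X$. Since $\partial$ identifies $C_2(\widehat X)/\partial C_3(\widehat X)$ with $Z_1(K)$, the $2$-cocycles bounded on orbits correspond to $\cA$, and the coboundaries of $1$-cochains bounded on orbits correspond to $\cB$.
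\end{proof}

\section{Characterization of hyperbolic graphs}\label{sec:graphs}

Let $K$ be a connected graph, not necessarily locally finite. Given real functions $f,u$ on its vertices, set
\[ \omega_{f,u}(x,y)=\tfrac12\bigl(f(x)+f(y)\bigr)\bigl(u(y)-u(x)\bigr). \]
Evaluating on the endpoints of edges, we regard $\omega_{f,u}$ as a $1$-cochain. Its value on a closed path is the signed area enclosed by the image of the path under $(f,u)$, and does not change if constants are added to $f$ and $u$. Let $\cW$ be the set of the cochains $\omega_{f,u}$ with $f,u$ both $1$-Lipschitz and $f$ bounded. Each of them is bounded on edges. Normalizing $f$ to vanish at a vertex of the path, we see that
\begin{equation}\label{eq:quadratic}
|\omega(\gamma)|\le|\gamma|^2\qquad\text{for all }\omega\in\cW\text{ and all closed paths }\gamma.
\end{equation}

The next lemma is a discrete relative of the results of \cite{Wen}. Its proof uses the familiar device of an extremal triangle.

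\begin{lemma}\label{lem:area}
Suppose that there is $L\ge0$ such that $|\omega(\gamma)|\le L|\gamma|$ for all $\omega\in\cW$ and all closed paths $\gamma$. Then $K$ is hyperbolic.
\end{lemma}

\begin{proof}
We first estimate detours. Let $v$ be a vertex on a geodesic $p$ from $a$ to $b$, and let $D\ge1$ be an integer. Let $q$ be a path from $a$ to $b$ which stays at distance at least $D$ from $v$. Take $f=\max\{D-d(v,\cdot),0\}$ and $u=d(a,\cdot)$. Then $f$ vanishes on $q$, while $u$ increases by one along each edge of $p$. Hence
\begin{equation}\label{eq:detour}
D^2=\sum_{j=-D}^{D}(D-|j|)=\omega_{f,u}(p-q)\le L(|p|+|q|).
\end{equation}

Fix $N$, and consider all geodesic triangles of perimeter at most $N$ whose corners are vertices. Let $D$ be the largest distance that occurs between a vertex on a side and the union of the other two sides. It suffices to prove that $D\le30L$. We may assume that $D\ge1$, and that it is attained by $v\in[x,y]$ in a triangle with corners $x,y,z$.

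If $d(v,x)\le2D$, set $a=a'=x$. Otherwise, let $a\in[v,x]$ be at distance $2D$ from $v$, and pick a vertex $a'\in[x,z]\cup[y,z]$ with $d(a,a')\le D$. Define $b$ and $b'$ in the same way, with $y$ in place of $x$. Geodesics $[a,a']$ and $[b,b']$ stay at distance at least $D$ from $v$. Moreover, $d(v,a')\le3D$ and $d(a',b')\le6D$.

We claim that $a'$ and $b'$ are joined by a path of length at most $24D$ which stays at distance at least $D$ from $v$. This is clear if they lie on the same side. Otherwise, let $[a',z]$ and $[b',z]$ be the corresponding subsegments of the two sides. If $d(a',z)\le8D$, their union is a suitable path, of length at most $22D$.

In the remaining case, complete these two segments to a triangle with a geodesic $[a',b']$. By the triangle inequality, its perimeter is at most that of the original triangle. Let $c\in[a',z]$ be at distance $8D$ from $a'$. Then $c$ is at distance at least $2D$ from $[a',b']$. By the maximality of $D$, there is a vertex $c'\in[b',z]$ with $d(c,c')\le D$. We have $d(v,c)\ge5D$ and $d(c',b')\le15D$, so the path $[a',c]\cup[c,c']\cup[c',b']$ proves the claim.

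We have found a detour from $a$ to $b$ of length at most $26D$, and $d(a,b)\le4D$. Now \eqref{eq:detour} gives $D^2\le30LD$.
\end{proof}

To combine many cochains into a single cohomology class we use a gliding hump argument. Let $\ell^\infty$ denote the space of bounded real sequences, and $c_0$ the subspace of sequences tending to zero. Recall that $\ell^\infty/c_0$ has dimension $2^{\aleph_0}$.

\begin{lemma}\label{lem:hump}
Let $\cF$ be a family of bounded $1$-cochains on $K$. Suppose that $\rho(\gamma)=\sup_{\omega\in\cF}|\omega(\gamma)|$ is finite for each closed path $\gamma$, and that $\rho(\gamma)/|\gamma|$ is unbounded. Then there are $\omega_k\in\cF$ and $0<t_k\le2^{-k}$, for $k\ge1$, with the following property. For every $a\in\ell^\infty\setminus c_0$, the functional
\[ h_a=\sum_{k\ge1}a_kt_k\omega_k \]
on $Z_1(K)$ satisfies $\sup_\gamma|h_a(\gamma)|/|\gamma|=\infty$.
\end{lemma}

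\begin{proof}
We choose $t_k$, $\omega_k$ and closed paths $\gamma_k$ inductively. First take $t_k\le2^{-k}$ so that $t_k\rho(\gamma_j)\le2^{-k}$ for all $j<k$. Set $B_k=1+\sum_{j<k}t_j\|\omega_j\|_\infty$. Then take $\omega_k$ and $\gamma_k$ with $t_k|\omega_k(\gamma_k)|\ge kB_k|\gamma_k|$. If $\|a\|_\infty\le1$, we get
\[ \frac{|h_a(\gamma_k)|}{|\gamma_k|}\ \ge\ k|a_k|B_k-(B_k-1)-\sum_{j>k}2^{-j}\ \ge\ (k|a_k|-1)B_k. \]
The right-hand side is unbounded if $a\notin c_0$.
\end{proof}

Following \cite{Ele,MPSV}, let $C^k_{(\infty)}(K;\R)$ be the space of real functions on $(k+1)$-tuples of vertices which, for every $r$, are bounded on the tuples of diameter at most $r$. With the usual coboundary and cup product, these spaces define the algebra $\Hi^\bullet(K;\R)$. The $1$-cocycles are the cochains $\delta f$ with $f$ Lipschitz.

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
The implication (i)$\Rightarrow$(ii) is part of \cite[Theorem 1.1]{MPSV}, and (ii) clearly implies (iii) and (iv). For the converses, let $\eta$ be any function on pairs of vertices, and let $\gamma$ be a closed path with vertices $x_0,\dots,x_\ell=x_0$. Then
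\begin{equation}\label{eq:stokes}
\eta(\gamma):=\sum_{j<\ell}\eta(x_j,x_{j+1})=\sum_{j<\ell}\delta\eta(x_0,x_j,x_{j+1}).
\end{equation}

Suppose that $K$ is not hyperbolic. By \eqref{eq:quadratic} and Lemma \ref{lem:area}, we can apply Lemma \ref{lem:hump} to $\cW$. We have
\[ \delta\omega_{f,u}(x,y,z)=\tfrac12\bigl(\delta f(x,y)\,\delta u(x,z)-\delta f(x,z)\,\delta u(x,y)\bigr), \]
so for $\omega\in\cW$ the cocycle $\delta\omega$ is bounded by $r^2$ on triples of diameter at most $r$. Thus $\alpha_a=\sum_ka_kt_k\delta\omega_k$ is a cocycle in $C^2_{(\infty)}(K;\R)$ for each $a\in\ell^\infty$. If $\alpha_a=\delta\beta$ with $\beta\in C^1_{(\infty)}(K;\R)$, then \eqref{eq:stokes} gives $h_a(\gamma)=\beta(\gamma)=O(|\gamma|)$, so $a\in c_0$. The linear map $a\mapsto[\alpha_a]$ therefore has kernel contained in $c_0$, and (iii) fails.

Finally, assume (iv), and let $f,u$ be Lipschitz functions. The cup product $\delta f\cup\delta u$ is the coboundary of $\omega_{f,u}-\frac12\delta f\cdot\delta u$, and the pointwise product $\delta f\cdot\delta u$ lies in $C^1_{(\infty)}(K;\R)$. Hence $\delta\omega_{f,u}$ has a primitive in $C^1_{(\infty)}(K;\R)$. By \eqref{eq:stokes}, $\sup_\gamma|\omega_{f,u}(\gamma)|/|\gamma|<\infty$. So the continuous bilinear forms $(f,u)\mapsto\omega_{f,u}(\gamma)/|\gamma|$, on the Banach space of Lipschitz functions modulo constants, are pointwise bounded. By the Banach--Steinhaus theorem, applied in each variable, they are uniformly bounded. Lemma \ref{lem:area} now gives (i).
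\end{proof}

\section{Characterization of relative hyperbolicity}\label{sec:relative}

We return to the notation of Section \ref{sec:coned}. Given $i\in I$ and $\varphi\colon H_i\to\R$, let $\eta_\varphi$ be the $1$-cochain on $K$ with value $\varphi(h)$ on the edge from $h\in H_i$ to the vertex $H_i$, and value $0$ on all other edges. For $r\in R$ and $g\in G$, the number $\eta_\varphi(gz_r)$ is a sum of at most $|r|$ terms of the form
\begin{equation}\label{eq:terms}
\varphi(h)-\varphi(hq),\qquad\text{with }h\in H_i\text{ and }q\text{ an }H_i\text{-letter of }r.
\end{equation}

\begin{lemma}\label{lem:family}
Suppose that $S$ and $I$ are finite, that $R$ is countable, and that $(G,\cH)$ is not relatively hyperbolic. Then there is a family $\cF$ of bounded $1$-cochains on $K$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\sup\{|\omega(gz)|:\omega\in\cF,\ g\in G\}<\infty$ for every $z\in Z_1(K)$;
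\item $|\omega(\gamma)|/|\gamma|$ is unbounded as $\omega$ ranges over $\cF$ and $\gamma$ over closed paths.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is not hyperbolic, then $\cF=\cW$ works, by \eqref{eq:quadratic} and Lemma \ref{lem:area}. Otherwise, by Proposition \ref{prop:DGO}, some set $A_{i,n}$ is infinite. Given $h\in A_{i,n}$, go from $1$ to $h$ in at most $n$ steps avoiding the vertex $H_i$, and return to $1$ through that vertex. This gives a closed path $\gamma_h$ such that, for every $\varphi$,
\begin{equation}\label{eq:gammah}
|\gamma_h|\le n+2,\qquad \eta_\varphi(\gamma_h)=\varphi(h)-\varphi(1).
\end{equation}

Let $Q\le H_i$ be the countable subgroup generated by the $H_i$-letters of all the relators. If $\varphi$ is the indicator function of $Q$, then all the terms \eqref{eq:terms} are zero. So $\eta_\varphi$ vanishes on $Z_1(K)$, and \eqref{eq:gammah} shows that $A_{i,n}\subseteq Q$.

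Since $Q$ is countable, it has a length function $\lambda\colon Q\to\N$ with finite sublevel sets: enumerate $Q$, give the $j$-th element weight $j$, and take the weighted word length. Choose representatives $t$ for the cosets $tQ$ in $H_i$, including $t=1$. Extend $\lambda$ to $H_i$ by $\lambda(tq)=\lambda(q)$. For $m\in\N$, the bounded function $\varphi_m=\min\{\lambda,m\}$ satisfies
\[ |\varphi_m(h)-\varphi_m(hq)|\le\lambda(q)\qquad\text{for all }h\in H_i,\ q\in Q. \]
Let $\cF=\{\eta_{\varphi_m}:m\in\N\}$. By \eqref{eq:terms}, condition (a) holds for the cycles $z_r$, and hence for all cycles. Condition (b) follows from \eqref{eq:gammah}, because $\lambda$ is unbounded on the infinite subset $A_{i,n}$ of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (iv)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial.

We prove (iii)$\Rightarrow$(i). Suppose that (i) fails, and apply Lemma \ref{lem:hump} to the family given by Lemma \ref{lem:family}. By (a), the functional $h_a$ belongs to $\cA$ for every $a\in\ell^\infty$. There are finitely many orbits of edges, so every element of $\cB$ is the restriction of a bounded cochain. Hence $h_a\in\cB$ only if $a\in c_0$. By Lemma \ref{lem:AB}, $\Hi^2(G,\cH;\R)$ has dimension at least $2^{\aleph_0}$.

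From now on assume (i), and use a finite relative presentation as in the definition of relative hyperbolicity. Every closed path of length $\ell$ is, as a chain, a signed sum of $O(\ell)$ translates of the finitely many cycles $z_r$. Each $h\in\cA$ is bounded on these translates, so it lies in $\cB$ by Lemma \ref{lem:HB}. This proves (ii), and so (i), (ii) and (iii) are equivalent.

To obtain (iv) we reduce to finitely generated groups, by means of a splitting due to Osin \cite[Theorem 2.44]{Osi}. Let $Q_i\le H_i$ be generated by the finitely many $H_i$-letters occurring in $R$, and set $\cQ=\{Q_i\}_{i\in I}$. Let $P$ be the quotient of $F_S*(*_iQ_i)$ by the normal closure of $R$. Each $Q_i$ injects into $P$, since it injects into $G$. Comparing presentations, we see that $G$ is obtained from $P$ by amalgamating each $H_i$ along $Q_i$. In particular $P\le G$. The group $P$ is finitely generated, and $(P,\cQ)$ has a finite relative presentation.

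Take a classifying pair $(X_0,Y_0)$ for $(P,\cQ)$, as in the proof of Lemma \ref{lem:AB}. Embed $Y_0$ as a subcomplex of a disjoint union $Y$ of $K(H_i,1)$ spaces, so as to realize the inclusions $Q_i\le H_i$. The space $X=X_0\cup_{Y_0}Y$ is a union of aspherical complexes along $\pi_1$-injective aspherical subcomplexes, and is therefore aspherical. Thus $(X,Y)$ is a classifying pair for $(G,\cH)$. By excision,
\[ H^k(G,\cH;M)\cong H^k(P,\cQ;M) \]
for every $\R[G]$-module $M$. Write $G=\bigsqcup_{t\in T}Pt$. As an $\R[P]$-module, $\ell^\infty(G,V)$ is isomorphic to $\ell^\infty(P,\ell^\infty(T,V))$. Consequently
\begin{equation}\label{eq:excision}
\Hi^k(G,\cH;V)\cong\Hi^k(P,\cQ;\ell^\infty(T,V)).
\end{equation}
We know that the left-hand side vanishes for $k=2$ and $V=\R$. Since $\R$ is complemented in $\ell^\infty(T,\R)$, it follows that $\Hi^2(P,\cQ;\R)=0$. By the part of the theorem already proved, $(P,\cQ)$ is relatively hyperbolic. Theorem \ref{thm:milizia} now shows that the right-hand side of \eqref{eq:excision} vanishes for all $k\ge2$ and all $V$.
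\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
If $\cH$ is finite, apply Theorem \ref{thm:main}. If $\cH$ is infinite, the pair is not relatively hyperbolic by \cite[Theorem 1.1]{Osi}, and we must show that $\cA\ne\cB$.

Let $S$ be a finite generating set of $G$, with word length $|\cdot|_S$. Choose distinct indices $i_1,i_2,\dots$, and define $\varphi_n(h)=n|h|_S$ on $H_{i_n}$. The cochains $\eta_{\varphi_n}$ have disjoint supports; let $\eta$ be their sum. Each relator involves finitely many indices, so \eqref{eq:terms} shows that $\eta$ restricts to an element of $\cA$.

Suppose that $\eta$ agrees on cycles with a cochain bounded on orbits. Let $C$ be a bound for that cochain on the $S$-edges, and $C_n$ a bound on the edges from $g$ to $gH_{i_n}$, $g\in G$. For $h\in H_{i_n}$, go from $1$ to $h$ along a shortest word in $S$, and return through the vertex $H_{i_n}$. Evaluating on this closed path gives $n|h|_S\le C|h|_S+2C_n$. As $H_{i_n}$ is infinite, we get $n\le C$ for all $n$, which is absurd.
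\end{proof}

\section{Bounded cohomology and $\ell^1$-homology}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:other}]
(1) For relatively hyperbolic pairs, the comparison map is surjective by \cite{Fra}; see also \cite[Theorem 6.6]{Mil}. For the converse take $M=\ell^\infty(G,\R)$, which is the dual of $\ell^1(G)$. We have $H_b^2(G,\cH;M)=0$ by \cite[Proposition 6.2]{Mil}. Surjectivity thus means that $\Hi^2(G,\cH;\R)=0$, and Theorem \ref{thm:main} applies.

(2) For hyperbolic groups, the vanishing is proved in \cite{AG}. Conversely, fix a presentation with finitely many generators. Let $K$ be the Cayley graph, and let $Z$ be the Banach space of summable $1$-cycles in $K$. The condition $H_1(G;\ell^1(G))=0$ says that each $z\in Z$ has the form
\[ z=\sum_{r\in R_0}\sum_{g\in G}c_r(g)\,gz_r, \]
for some finite $R_0\subseteq R$ and some $c_r\in\ell^1(G)$. Every $\omega\in\cW$ defines a continuous functional on $Z$, and \eqref{eq:quadratic} gives $|\omega(z)|\le\sum_{r\in R_0}\|c_r\|_1|z_r|^2$. By the Banach--Steinhaus theorem, these functionals have uniformly bounded norms. Hence $K$ is hyperbolic by Lemma \ref{lem:area}.
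\end{proof}

\section{Uncountably many relators}\label{sec:relators}

A group is \emph{strongly bounded} if all its isometric actions on metric spaces have bounded orbits. Bergman \cite{Ber} showed that infinite symmetric groups have this property, and Corson and Shelah \cite[Theorem A]{CS} constructed a strongly bounded group of cardinality $\aleph_1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $B$ be strongly bounded of cardinality $\aleph_1$, and let $G=B\times\langle t\rangle$ with $t$ of infinite order. The pair $(G,\{B\})$ has a relative presentation with generator $t$ and relators $[t,b]$, for $b\in B$. The path with vertices $1,t,tB,tb,b$ joins $1$ to any $b\in B$ and avoids the vertex $B$. So the pair is not relatively hyperbolic, by Proposition \ref{prop:DGO}.

Let $M=\ell^\infty(G,V)$, and let $Y$ be a $K(B,1)$. Then $(Y\times S^1,Y\times\{*\})$ is a classifying pair, and excision gives $H^2(G,\{B\};M)\cong H^1(B;M)$. Let $c\colon B\to M$ be a cocycle, so that $c(bb')=c(b)+b\cdot c(b')$. Its image is an orbit of an affine isometric action of $B$, and is therefore bounded. So we can define $m\in M$ by $m(x)=c(x_B)(x)$, where $x_B$ is the $B$-coordinate of $x\in G$. Evaluating the identity $c(x_B)=c(b)+b\cdot c(b^{-1}x_B)$ at $x$, we get $m(x)=c(b)(x)+m(b^{-1}x)$. This says that $c(b)=m-b\cdot m$, and so $H^1(B;M)=0$.
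\end{proof}

\begin{remark}
This example concerns degree two only. We do not know whether condition (iv) of Theorem \ref{thm:main} implies (i) when uncountably many relators are allowed.
\end{remark}

\section{Infinitely many generators}\label{sec:generators}

For a commutative ring $A$ with unit, let $U_d(A)$ be the group of upper unitriangular $d\times d$ matrices over $A$, and let $e_{ij}(a)$ denote the elementary matrices. Let $G_n=U_{5^n+1}(\Z)$, with rows and columns indexed by $0,\dots,5^n$. Embed $G_n$ in $G_{n+1}$ by $e_{ij}(a)\mapsto e_{5i,5j}(a)$. The union
\[ G=\bigcup_nG_n \]
is a group of the kind introduced by McLain \cite{McL}. It is countable, torsion-free and locally nilpotent, and it contains free abelian groups of every finite rank. We will show that $\Hi^2(G;\R)=0$.

The point is that distances in $G_n$ shrink to their fifth root in $G_{n+1}$, whereas the Dehn function of $G_{n+1}$ is at most quartic. We include a proof of the quartic bound, although its ingredients are known. Presentations like the following one appear in \cite{BD}, and the way we pass from a presentation to an area estimate is taken from Cornulier and Tessera \cite{CT}.

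\begin{lemma}\label{lem:presentation}
The group $U_d(A)$ has a presentation whose generators are the $x_i(a)=e_{i,i+1}(a)$, for $1\le i<d$ and $a\in A$, and whose relators are the null words involving at most three values of $i$.
\end{lemma}

\begin{proof}
We use induction on $d$. There is nothing to prove for $d\le4$, so let $d\ge5$, and let $\widetilde U$ be the group defined by this presentation. Fix $1\le m<d$. The generators with $i<m$ commute in $\widetilde U$ with those with $i>m$. By induction, the generators with $i\ne m$ therefore generate a subgroup that maps isomorphically onto the block diagonal subgroup $U_m(A)\times U_{d-m}(A)$. In particular, for $(i,j)\ne(1,d)$, the matrix $e_{ij}(a)$ has a unique lift $x_{ij}(a)$ to the subgroup generated by the generators with indices $i,\dots,j-1$.

With the convention $[p,q]=pqp^{-1}q^{-1}$, the group $U_d(A)$ is presented by the Steinberg relations
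\begin{gather*}
e_{ij}(a)e_{ij}(b)=e_{ij}(a+b),\qquad [e_{ij}(a),e_{jk}(b)]=e_{ik}(ab),\\
[e_{ij}(a),e_{kl}(b)]=1\quad\text{if }j\ne k\text{ and }i\ne l.
\end{gather*}
It suffices to define $x_{1d}(a)$ so that the lifts satisfy these relations. The relations that take place in a block diagonal subgroup hold already, and we use them freely. We check the others in three steps.

First, we show that $x_{1j}(a)$ commutes with $x_{kd}(b)$ for $1<k<j<d$. As $d\ge5$, there is $m\notin\{j,k\}$ with $1<m<d$. If $m<k$, write $x_{1j}(a)=[x_{1m}(a),x_{mj}(1)]$; both entries commute with $x_{kd}(b)$. If $m>j$, write $x_{kd}(b)=[x_{km}(1),x_{md}(b)]$; both entries commute with $x_{1j}(a)$. If $k<m<j$, use the first expression again: now $x_{1m}(a)$ commutes with $x_{kd}(b)$ by the second case.

Next, let $1<j<k<d$, and put $p=x_{1j}(a)$, $q=x_{jk}(t)$ and $r=x_{kd}(b)$. Set $u=[p,q]=x_{1k}(at)$ and $v=[q,r]=x_{jd}(tb)$. Then $p$ commutes with $r$, and $v$ commutes with $r$ and, by the first step, with $u$. Hence
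\[ pvp^{-1}=[uq,r]=uvu^{-1}[u,r]=v[u,r], \]
and so $[p,v]=[u,r]$. In other words,
\[ [x_{1j}(a),x_{jd}(tb)]=[x_{1k}(at),x_{kd}(b)]. \]
Taking $t=1$, we see that $[x_{1j}(a),x_{jd}(b)]$ does not depend on $j$. Taking $b=1$, we see that it depends only on the product of its two arguments. We define $x_{1d}(ab)$ to be this element.

Finally, given $i$, choose $j\notin\{i,i+1\}$ with $1<j<d$. Then $x_i(c)$ commutes with $x_{1j}(a)$ and with $x_{jd}(1)$. So $x_{1d}(a)$ is central. Its additivity in $a$ follows from the identity $[pp',r]=p[p',r]p^{-1}[p,r]$.
\end{proof}

Give $U_d(\R)$ the compact generating set $\Sigma=\{x_i(a):|a|\le1\}$, and take as relators all null words of length at most a large constant. Its word metric and its Dehn function are equivalent to those of the cocompact lattice $U_d(\Z)$; see \cite{CT} for Dehn functions of compactly presented groups.

We read a symbol $x_i(a)$, with $a\ne0$, as the $\Sigma$-word $x_i(a/k)^k$, where $k=\lceil|a|\rceil$. The \emph{size} of a word in these symbols is the maximum of $1$ and of the absolute values of its arguments. Multiplying all arguments by $s>0$ amounts to conjugating by a diagonal matrix, so it sends null words to null words. For $g\in U_d(\R)$, set
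\[ \nu(g)=\max\Bigl\{1,\ \max_{i<j}|g_{ij}|^{1/(j-i)}\Bigr\}. \]
A product of $\ell\ge1$ elements of $\Sigma$ has $\nu\le\ell$. Conversely, rescaling $g$ by $1/\nu(g)$ puts it in a fixed compact set. So $g$ is represented by a word $\bar g$ with a bounded number of symbols and size at most $\nu(g)$. In particular, on $U_d(\Z)\setminus\{1\}$ the word length is comparable to $\nu$. Our embedding of $G_n$ in $G_{n+1}$ replaces $\nu$ by $\nu^{1/5}$. Hence, for word metrics $d_n$ on the groups $G_n$,
\begin{equation}\label{eq:distortion}
d_{n+1}(x,y)\le C_n\,d_n(x,y)^{1/5}\qquad\text{for all }x,y\in G_n.
\end{equation}

We will use the following dyadic subdivision, known as Gromov's trick, twice. Suppose that a path has been chosen between any two points, and that the triangle so determined by three points at mutual distances at most $r$ has area $O(r^\theta)$ for $r\ge1$. Consider a closed path of length $\ell$, and let $\ell\le2^m<2\ell$. Repeated halving cuts it into at most $2^{m-j}$ such triangles with $r=2^j$, for each $1\le j\le m$, and $O(\ell)$ loops of bounded length. So its area is
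\begin{equation}\label{eq:dyadic}
O\Bigl(\ell+\sum_{j=1}^m2^{m-j}2^{j\theta}\Bigr)=\begin{cases}O(\ell^\theta)&\text{if }\theta>1,\\ O(\ell)&\text{if }\theta<1.\end{cases}
\end{equation}

\begin{proposition}\label{prop:quartic}
For every $d$, the Dehn function of $U_d(\Z)$ is $O(\ell^4)$.
\end{proposition}

\begin{proof}
We work in $U_d(\R)$. Choose the paths given by the words $\bar g$. By \eqref{eq:dyadic}, it suffices to show that, for each fixed $N$, null words with $N$ symbols and size at most $\ell$ have area $O(\ell^4)$.

This holds for words involving at most three values of $i$. Indeed, each such word lies in a product of groups $U_m(\R)$ with $m\le4$, and nilpotent groups of class at most three have Dehn function $O(\ell^4)$ by \cite{GHR}.

Suppose that it fails in general. Then there are null words $w_n$ with $N$ symbols and size $\ell_n$ such that $\operatorname{Area}(w_n)/\ell_n^4\to\infty$. We may assume that they all have the same sequence of indices. Dividing the arguments of $w_n$ by $\ell_n$, we obtain the coordinates of a single null word $w$ over the ring $A$ of bounded real sequences. By Lemma \ref{lem:presentation}, $w$ is freely equal to a finite product of conjugates of null words over $A$, each involving at most three values of $i$. Take the $n$-th coordinate of this identity and multiply all arguments by $\ell_n$. This expresses $w_n$ as a product of boundedly many conjugates of null words, each with boundedly many symbols, size $O(\ell_n)$, and at most three values of $i$. Hence $\operatorname{Area}(w_n)=O(\ell_n^4)$, a contradiction.
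\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Choose finite generating sets $S_0\subseteq S_1\subseteq\cdots$ for the groups $G_n$. Let $K$ be the Cayley graph of $G$ with respect to their union. Let $K_n$ be the subgraph with all the vertices and only the $S_n$-edges. Its components are translates of the Cayley graph of $G_n$, and we write $d_n$ for their path metrics. By Lemma \ref{lem:AB}, we must show that every $h\in\cA$ lies in $\cB$.

Join any two points of $G_n$ by a geodesic in the Cayley graph of $G_{n+1}$. By \eqref{eq:distortion} and Proposition \ref{prop:quartic}, three points at mutual $d_n$-distances at most $r$ span a triangle of area $O(r^{4/5})$ with respect to a finite presentation of $G_{n+1}$. By \eqref{eq:dyadic}, every closed path $\gamma$ in $K_n$ has area $O(|\gamma|)$ with respect to that presentation. The functional $h$ is bounded on the $G$-translates of its finitely many relators, so $|h(\gamma)|=O(|\gamma|)$. Lemma \ref{lem:HB} gives a bounded cochain $\beta_n$ on $K_n$ which agrees with $h$ on $Z_1(K_n)$.

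We make these cochains converge by a Mittag-Leffler argument. Suppose that $\beta_n$ has been fixed, with $n\ge1$. The difference $\beta_{n+1}-\beta_n$ is bounded on $K_n$ and vanishes on its cycles. So it equals $\delta F$, for a function $F\colon G\to\R$ which is Lipschitz on the components of $K_n$, with a common constant. By \eqref{eq:distortion}, there is $C$ such that
\[ |F(x)-F(y)|\le2^{-n}d_{n-1}(x,y)+C \]
whenever $x$ and $y$ lie in the same component of $K_{n-1}$. Define
\[ F'(x)=\inf_y\bigl(F(y)+2^{-n}d_{n-1}(x,y)\bigr), \]
where $y$ ranges over the component of $x$ in $K_{n-1}$. Then $F-C\le F'\le F$, and $|\delta F'|\le2^{-n}$ on the edges of $K_{n-1}$. Replace $\beta_{n+1}$ by $\beta_{n+1}-\delta(F-F')$. The new cochain is still bounded on $K_{n+1}$ and still agrees with $h$ on cycles. In addition, $|\beta_{n+1}-\beta_n|\le2^{-n}$ on $K_{n-1}$.

After these adjustments, the $\beta_n$ converge uniformly on each $K_m$. Their limit is a cochain on $K$ that is bounded on every orbit of edges and agrees with $h$ on $Z_1(K)$. Therefore $h\in\cB$.
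\end{proof}

\end{document}
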